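\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\overline{\mathcal F}}
\newcommand{\ol}{\overline}
\newcommand{\mn}{{\mu_n}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\tTd}{\widetilde{\mathrm{Td}}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\tA}{\widetilde A}
\newcommand{\hG}{\widehat{G_0}}
\newcommand{\hK}{\widehat{K_0}}
\allowdisplaybreaks[1]

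\title{A short proof of the Lefschetz fixed point formula\\
for singular arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of S.~Tang's relative Lefschetz formula for
equivariant arithmetic schemes with smooth generic fibres. One spectral
sequence of Tor sheaves shows that the local term of the formula inverts
the direct image from the fixed point subscheme. The formula then follows
from one application of the Bismut--Ma immersion formula, in a case where
every current involved is a smooth form. We need neither the deformation to
the normal cone nor the hypothesis that the morphism factors through a
regular scheme.

\medskip\noindent
2020 Mathematics Subject Classification: 14C40, 14G40, 14L30, 58J52

\noindent
Keywords and Phrases: fixed point formula, concentration, Arakelov geometry
\end{abstract}

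\section{Introduction}

This article gives a new proof of the fixed point formula for singular
arithmetic schemes due to S.~Tang \cite[Theorem 6.1]{T2}. We begin with
the two methods by which formulae of this kind have been obtained.

Put $R(\mn)=\Z[T]/(1-T^n)$, and let $\rho$ be the prime ideal generated by
the $n$-th cyclotomic polynomial. Let $X$ be a projective variety with an
action of $\mn$, let $j:X_\mn\to X$ be its fixed point subscheme, and let
$i:X\to Z$ be an equivariant embedding in a nonsingular variety. P.~Baum,
W.~Fulton and G.~Quart \cite{BFQ} proved that the map
\[
\eta\longmapsto\lambda_{-1}^{-1}(N^\vee_{Z/Z_\mn})\cdot
\sum_q(-1)^q\Tor_q^{\OO_Z}(i_*\eta,\OO_{Z_\mn})
\]
from $G_0(X,\mn)$ to $G_0(X_\mn,\mn)_\rho$ commutes with direct images.
Their method is the deformation to the normal cone; see \cite{FT} for a
version over a more general base. The second method is concentration.
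Quart \cite{Q} showed directly that, after localization, $j_*$ is
surjective and the map above is a left inverse to it. R.~W.~Thomason
\cite{Th} extended this method to general schemes.

In Arakelov geometry, K.~K\"ohler and D.~R\"ossler \cite{KR} proved a fixed
point formula for regular schemes by the first method. Following a
suggestion of R\"ossler, Tang \cite{T1} proved a relative version by the
second, combined with the immersion formula of J.-M.~Bismut and X.~Ma
\cite{BM}. That work and its extension to higher $K$-groups \cite{T3}
concern regular schemes. For singular schemes with smooth generic fibres,
a formula was conjectured by V.~Maillot and R\"ossler
\cite[Conjecture 5.1]{MR}. Tang \cite{T2} proved it in the following
relative form, whose notation is explained in Section 5.1:
\begin{align*}
f_*(\ol\eta)={}&{f^Z_\mn}_*\Big(i_\mn^*\lambda_{-1}^{-1}(\ol N^\vee_{Z/Z_\mn})
 \cdot\sum_q(-1)^q\Tor_q^{\OO_Z}(i_*\ol\eta,\ol\OO_{Z_\mn})\Big)\\
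&+\int_{X_g/Y}\Td(Tf_g,\omega^X)\,\ch_g(\ol\eta)\,
 \tTd_g(\FF,\omega^X)\,\Td_g^{-1}(\ol F)\\
&-\int_{X_g/Y}\Td_g(Tf)\,\ch_g(\eta)\,R_g(N_{X/X_g})\\
&+\int_{X_g/Y}\tTd(Tf_g,\omega^X,\omega^Z_X)\,\ch_g(\ol\eta)\,
 \Td_g(\ol N_{Z/Z_g})\,\Td_g^{-1}(\ol F).\tag{$*$}
\end{align*}

The proof in \cite{T2}, which is the only one we know of, pushes $\ol\eta$
forward to $Z$ and applies concentration there. It must then return from
$Z_\mn$ to $X_\mn$. This takes a vanishing theorem for closed immersions
\cite[Theorems 3.1 and 6.3]{T2}, proved by a long computation with torsion
forms on the deformation to the normal cone. It also takes Grothendieck
groups containing currents with prescribed wave front sets.

We carry out Quart's argument on $X$ itself, with metrics. The scheme $Z$
serves only to compute Tor sheaves, so there is no return from $Z_\mn$ to
be made. The new step is Proposition~\ref{key}. It rests on the observation
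that, over $\C$, the spectral sequence which computes the local term of a
sheaf on $X_\mn$ degenerates to the Koszul filtration of
$\wedge N^\vee_{Z/Z_g}$. The Bott--Chern class of this filtration accounts
for the second line of $(*)$. As a by-product, the assumption in \cite{T2}
that $f$ extends to $Z$ can be dropped.

We take as given the standard objects in terms of which $(*)$ is stated.
As in \cite{T2}, we quote Ma's anomaly formula and the Bismut--Ma formula;
the latter is needed only for $X_g\hookrightarrow X(\C)$. No vanishing,
concentration or fixed point theorem is quoted. Lemmas~\ref{current} and
\ref{generators} are known in substance, from \cite{T1} and from
\cite{Q,Th} respectively, and we prove both.

The article is organized as follows. Section 2 contains the material from
differential geometry, and Section 3 recalls the arithmetic Grothendieck
groups. Concentration on a singular scheme is treated in Section 4, and
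$(*)$ is deduced in Section 5.

\section{Differential-geometric preliminaries}

Fix a primitive $n$-th root of unity $\zeta\in\C$. Manifolds are compact
complex manifolds, possibly with components of different dimensions, on
which $\mn(\C)$ acts holomorphically. We write $g$ for the action of
$\zeta$ and $M_g$ for its fixed locus in $M$. Bundles and maps are
holomorphic and equivariant, and metrics are invariant.

\subsection{Equivariant secondary classes}

Put $\tA(M)=\bigoplus_pA^{p,p}(M)/(\mathrm{Im}\,\partial+\mathrm{Im}\,\ol\partial)$
and $\ddc=\ol\partial\partial/2\pi i$. Classes in $\tA(M)$ can be
multiplied by closed $(p,p)$-forms, and $\alpha\,\ddc\beta=\beta\,\ddc\alpha$
in $\tA(M)$. On $M_g$ a hermitian bundle $\ol V$ is an orthogonal sum
$\bigoplus_{k\in\Z/n}\ol V_k$, where $g$ acts on $V_k$ by $\zeta^k$. With
$\lambda_{-1}=\sum_q(-1)^q\wedge^q$ and
$\ol V_{\ne0}=\bigoplus_{k\ne0}\ol V_k$, one sets
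\[
\ch_g(\ol V)=\sum_k\zeta^k\ch(\ol V_k),\qquad
\Td_g(\ol V)=\frac{\Td(\ol V_0)}{\ch_g(\lambda_{-1}\ol V_{\ne0}^\vee)}.
\]
For a complex, $\ch_g$ denotes the alternating sum over its terms.

Let $\phi$ be $\ch_g$ or $\Td_g$. An exact sequence
$\ol\varepsilon:0\to\ol V'\to\ol V\to\ol V''\to0$ has a secondary class
$\widetilde\phi(\ol\varepsilon)\in\tA(M_g)$ \cite[Theorem 3.4]{KR}. It
commutes with pull-back, vanishes if $\ol\varepsilon$ is orthogonally
split, and satisfies
\[
\ddc\widetilde\phi(\ol\varepsilon)=\phi(\ol V'\oplus\ol V'')-\phi(\ol V).
\]
Also $\tch_g(\ol U\otimes\ol\varepsilon)=\ch_g(\ol U)\tch_g(\ol\varepsilon)$
for a hermitian bundle $\ol U$. The class of
$0\to(V,h)\to(V,h')\to0\to0$ is written $\widetilde\phi(V,h,h')$.

In the rest of this subsection the action on the manifolds is trivial.

\begin{defn}
A bounded homological complex $\ol A$ of hermitian bundles is
\emph{standard} if its homology is locally free. It is \emph{split} if it
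is an orthogonal direct sum of one-term complexes and of two-term complexes
whose differential is an isometric isomorphism.
\end{defn}

In a standard complex the boundaries $B_p$ and cycles $K_p$ are subbundles
of $A_p$. We give them the induced metrics, and we always give
$H_p=K_p/B_p$ the quotient metric. Set
\begin{align*}
\bc(\ol A)=\sum_p(-1)^p\big[&\tch_g(0\to\ol B_p\to\ol K_p\to\ol H_p\to0)\\
&+\tch_g(0\to\ol K_p\to\ol A_p\to\ol B_{p-1}\to0)\big].
\end{align*}
This class commutes with pull-back and vanishes on split complexes, and
\begin{equation}\label{bc}
\ddc\bc(\ol A)=\ch_g(\ol H)-\ch_g(\ol A),\qquad
\bc(\ol A\otimes\ol U)=\bc(\ol A)\,\ch_g(\ol U).
\end{equation}
We compare secondary classes by the usual argument on $\PP^1$
(cf.\ \cite[Section 1(f)]{BGS}).

\begin{lem}\label{rigid}
Suppose that a $\ddc$-closed class $\Delta(\ol A)\in\tA(M)$ is attached to
every standard complex on every $M$, compatibly with isometries and
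pull-backs. If $\Delta$ vanishes on split complexes, then $\Delta=0$. The
same holds if $\Delta$ is defined only for exact complexes, only for short
exact sequences, or only for short exact sequences of bundles $V$ with
$V_0=0$.
\end{lem}

\begin{proof}
The subcomplexes $(\cdots\to A_{p+1}\to B_p\to0)$ and
$(\cdots\to A_{p+1}\to K_p\to0)$ form a chain
$0=W_0\subset\dots\subset W_l=A$. The graded pieces are the $H_p$ and the
complexes $A_p/K_p\xrightarrow{\sim}B_{p-1}$, so $\gr A$ has a metric which
makes it split. On $M\times\PP^1$ put
\[
\mathcal A=\sum_kW_k\boxtimes\OO(-k\infty)\subset A\boxtimes\OO_{\PP^1}.
\]
Locally on $M$ the filtered complex $A$ is isomorphic to $\gr A$, and then
$\mathcal A\cong\bigoplus_k\gr_kA\boxtimes\OO(-k\infty)$. Thus $\mathcal A$
is locally isomorphic to the pull-back of $A$, and so belongs to whichever
of the four classes of complexes is being considered. Its restrictions to
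$M\times\{0\}$ and $M\times\{\infty\}$ are $A$ and $\gr A$. Extend their
metrics to $\mathcal A$ by a partition of unity. By the Poincar\'e--Lelong
formula,
\[
\Delta(\ol A)=\Delta(\ol A)-\Delta(\ol{\gr A})
=\int_{\PP^1}\log|z|^2\,\ddc\Delta(\ol{\mathcal A})=0.\qedhere
\]
\end{proof}

In particular, on exact complexes $\bc$ is the usual Bott--Chern class,
with the sign fixed by \eqref{bc}. For a short exact sequence placed in
degrees $2,1,0$ we have
\begin{equation}\label{short}
\bc(\ol\varepsilon)=-\tch_g(\ol\varepsilon).
\end{equation}

Next let $\FF:0\to\ol N'\to\ol N\to\ol F\to0$ be exact, with $N_0=0$. The
\emph{Koszul filtration} of $\wedge^mN^\vee$ is formed by the images
$W_{m,p}$ of $\wedge^pN^\vee\otimes\wedge^{m-p}F^\vee$ for $0\le p\le m$,
with $W_{m,-1}=0$. Give these subbundles the induced metrics. We obtain
exact sequences
\[
\ol\varepsilon_{m,p}:\quad0\to\ol W_{m,p-1}\to\ol W_{m,p}\to
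\wedge^p(\ol N')^\vee\otimes\wedge^{m-p}\ol F^\vee\to0,
\]
and we put $\kappa(\FF)=\sum_{m,p}(-1)^m\tch_g(\ol\varepsilon_{m,p})$.

\begin{lem}\label{koszul}
We have
$\tTd_g(\FF)=-\kappa(\FF)\,\Td_g(\ol N')\,\Td_g(\ol N)\,\Td_g(\ol F)$.
\end{lem}

\begin{proof}
The sum over $p$ telescopes to give
$\ddc\kappa(\FF)=\Td_g^{-1}(\ol N')\Td_g^{-1}(\ol F)-\Td_g^{-1}(\ol N)$.
Hence the two sides have the same $\ddc$. Both commute with pull-back and
vanish when $\FF$ is split. Apply Lemma~\ref{rigid} to their difference.
\end{proof}

\subsection{The Bott--Chern current of the fixed locus}

Let $j:M_g\to M$ be the inclusion and $\ol N$ its normal bundle, with a
metric. Note that $N_0=0$. Let $\ol E$ be a hermitian bundle on $M_g$ and
$\ol\xi$ a finite resolution of $j_*E$ by hermitian bundles on $M$. Locally
$M_g$ is defined by the vanishing of some coordinates $x=(x_1,\dots,x_d)$.
If $\Kos(x)$ is their Koszul complex, the quasi-isomorphisms
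\begin{equation}\label{zigzag}
\xi|_{M_g}\longleftarrow\xi\otimes\Kos(x)\longrightarrow E\otimes\Kos(x)
\end{equation}
induce the canonical isomorphisms
$H_p(\xi|_{M_g})\cong E\otimes\wedge^pN^\vee$. So $\ol\xi|_{M_g}$ is
standard. \emph{Bismut's assumption (A)} is that these isomorphisms are
isometries. (Other conventions change them by constants of modulus one.)
Under this assumption Bismut \cite[Section VI]{Bi} defines a current
$T_g(\ol\xi)$ on $M_g$; we recall the definition in the next proof. The
following fact is the analytic part of \cite[Lemma 5.13]{T1}.

\begin{lem}\label{current}
The current $T_g(\ol\xi)$ is a smooth form, and its class in $\tA(M_g)$ is
$\bc(\ol\xi|_{M_g})$.
\end{lem}

\begin{proof}
Let $(\ol A,v)$ be any standard complex on a manifold with trivial action,
with Chern connection $\nabla$. Let $N_H$ act on $A_p$ by $p$, and let
$\Phi$ multiply $2k$-forms by $(2\pi i)^{-k}$. For $u\ge0$ put
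$C_u=\nabla+\sqrt u(v+v^*)$ and
\[
a_u=\Phi\,\mathrm{Tr_s}[g\exp(-C_u^2)],\qquad
b_u=\Phi\,\mathrm{Tr_s}[N_Hg\exp(-C_u^2)].
\]
We apply two facts on finite-dimensional superconnections to each
eigenbundle of $g$. First, $a_u$ and $b_u$ are sums of $(k,k)$-forms and
$u\,\partial_ua_u=\ddc b_u$ (\cite[Theorem 1.15]{BGS}, written with the
homological grading). Second, as $u\to\infty$,
$\exp(-C_u^2)=\exp(-\nabla_0^2)+O(u^{-1/2})$ in every $C^l$-norm, where
$\nabla_0$ is the orthogonal projection of $\nabla$ to $\ker(v+v^*)$
\cite[Theorem 9.2]{BGV}. This kernel is the orthogonal complement of the
boundaries in the cycles, so $\nabla_0$ is the Chern connection of $\ol H$.
Hence $a_\infty=\ch_g(\ol H)$ and $b_\infty=\sum_p(-1)^pp\,\ch_g(\ol H_p)$.
Continuing analytically from $0<\mathrm{Re}\,s<\frac12$, define the smooth
form
\begin{align*}
t(\ol A)&=\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}
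 \int_0^\infty u^{s-1}(b_u-b_\infty)\,du\\
&=\int_0^1(b_u-b_0)\frac{du}u+\int_1^\infty(b_u-b_\infty)\frac{du}u
 -\Gamma'(1)(b_0-b_\infty).
\end{align*}
It commutes with pull-back. As $b_0$ and $b_\infty$ are closed,
$\ddc t(\ol A)=a_\infty-a_0=\ddc\bc(\ol A)$. If $\ol A$ is split, then
$b_u-b_\infty=e^{-u}(b_0-b_\infty)$, so the function of $s$ is constant and
$t(\ol A)=0$. Lemma~\ref{rigid} gives $t=\bc$.

For a general immersion, Bismut's current is defined by the first
expression for $t(\ol\xi|_{M_g})$, with $-b_\infty$ replaced by
$(\Td_g^{-1})'(\ol N)\ch_g(\ol E)$ times the current of integration over
the fixed locus of the submanifold. Here that locus is all of $M_g$. Since
$N_0=0$, we have
$(\Td_g^{-1})'(\ol N)=-\sum_p(-1)^pp\,\ch_g(\wedge^p\ol N^\vee)$. By (A)
the replacement changes nothing, so $T_g(\ol\xi)=t(\ol\xi|_{M_g})$.
\end{proof}

\subsection{Analytic torsion forms and the immersion formula}

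Let $f:M\to B$ be a submersion, with trivial action on $B$, and let
$\omega$ be a K\"ahler form on $M$. The restriction $f_g:M_g\to B$ is a
submersion. For the metrics induced by $\omega$, the eigenbundle
decomposition gives a holomorphic orthogonal splitting
$\ol{Tf}|_{M_g}=\ol{Tf_g}\oplus\ol N$. In particular
\begin{equation}\label{todd}
\Td_g(\ol{Tf})=\Td(\ol{Tf_g})\,\Td_g(\ol N).
\end{equation}
A sheaf is \emph{acyclic} if its higher direct images vanish. For an
acyclic hermitian bundle $\ol V$, we write $\ol{f_*V}$ for the direct image
with its $L^2$-metric and $T_g(\omega,\ol V)\in\tA(B)$ for the equivariant
analytic torsion form of \cite{Ma}. We write $R_g$ for Bismut's equivariant
$R$-genus (see \cite[Section 3]{KR}), an additive characteristic class.
Metrics are omitted from products of characteristic forms whose class does
not depend on them. We quote two theorems.

\begin{thm}[{Anomaly formula, \cite[Theorem 2.13]{Ma}}]\label{anomaly}
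Let $\omega,\omega'$ be K\"ahler forms on $M$ and $h,h'$ the corresponding
$L^2$-metrics on $f_*V$. Then, in $\tA(B)$,
\[
T_g(\omega,\ol V)-T_g(\omega',\ol V)=\tch_g(f_*V,h,h')
-\int_{M_g/B}\tTd_g(Tf,\omega,\omega')\,\ch_g(\ol V).
\]
\end{thm}

\begin{thm}[{Immersion formula, \cite[Theorems 0.1 and 0.2]{BM}}]\label{BM}
Let $\ol E$ and $\ol\xi$ be as in Section 2.2 and satisfy (A). Suppose that
$E$ and all $\xi_p$ are acyclic. Let $\ol\Xi$ be the exact complex
$\cdots\to\ol{f_*\xi_1}\to\ol{f_*\xi_0}\to\ol{f_{g*}E}\to0$, with $f_{g*}E$
in degree $-1$. Then, in $\tA(B)$,
\begin{align*}
&\sum_p(-1)^pT_g(\omega,\ol\xi_p)-T_g(\omega|_{M_g},\ol E)+\bc(\ol\Xi)
=\int_{M_g/B}\Td_g(\ol{Tf})\,T_g(\ol\xi)\\
&\qquad+\int_{M_g/B}\big[\Td_g(Tf)R_g(Tf)\ch_g(\xi)
-\Td(Tf_g)R_g(Tf_g)\ch_g(E)\big].
\end{align*}
\end{thm}

The formula of \cite{BM} for a general immersion has one more term, which
contains the secondary Todd class of the normal sequence. For
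$M_g\hookrightarrow M$ that sequence is orthogonally split, so the term is
zero.

\section{Equivariant arithmetic Grothendieck groups}

The definitions in this section are those of \cite[Section 4]{KR} and
\cite[Section 4]{T2}. Let $D$ be a regular excellent Noetherian domain with
the structure of an arithmetic ring \cite[Definition 3.1.1]{GS}. An
\emph{arithmetic scheme} will mean a $D$-scheme $X$ with smooth generic
fibre and a $\mn$-projective action. By \cite[Lemmas 2.4 and 2.5]{KR}, $X$
embeds equivariantly as a closed subscheme of
$\mathrm{Proj}\,\mathrm{Sym}\,V$, for some finitely generated $\Z/n$-graded
$D$-module $V$. We write $X_g=X_\mn(\C)$. Sheaves are coherent and
equivariant. All metrics, including K\"ahler metrics, are invariant under
$g$ and under the conjugation $F_\infty$. We denote by
$\tA(X_\mn)\subset\tA(X_g)$ the subspace on which $F_\infty^*=(-1)^p$ in
type $(p,p)$.

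\begin{defn}
A \emph{hermitian sheaf} on $X$ is a sheaf which is locally free on
$X(\C)$, together with a metric there. The group $\hG(X,\mn)$ is generated
by the group $\tA(X_\mn)$ and the isometry classes of hermitian sheaves,
subject to $\ol\eta'-\ol\eta+\ol\eta''=\tch_g(\ol\varepsilon)$ for each
exact sequence $\ol\varepsilon:0\to\ol\eta'\to\ol\eta\to\ol\eta''\to0$.
Using only vector bundles, one obtains $\hK(X,\mn)$.
\end{defn}

In \cite{T2} these groups are written $\hG(X,\mn,\emptyset)$ and
$\hK(X,\mn,\emptyset)$. The map $\ch_g$ extends to them by
$\ch_g(\alpha)=\ddc\alpha$ for $\alpha\in\tA(X_\mn)$. The group $\hK$ is a
ring and $\hG$ is a module over it: sheaves multiply by tensor product, and
the product of any element $x$ with a form $\alpha$ is $\ch_g(x)\alpha$.
The map $\ch_g$ is multiplicative. The element $T\in R(\mn)$ acts through
the trivial hermitian line bundle $\ol I$ of degree one, and so acts on
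forms by $\zeta$. Sending $T$ to $\zeta$ identifies $R(\mn)_\rho$ with the
field $\Q(\zeta)$, and $\ch_g$ extends to the localized groups.

Every sheaf on $X$ is a quotient of an equivariant vector bundle. Since
$X(\C)$ is smooth, truncating a locally free resolution gives a finite
resolution by sheaves which are locally free on $X(\C)$. By the resolution
theorem we therefore have an exact sequence
\begin{equation}\label{forget}
\tA(X_\mn)\to\hG(X,\mn)\to G_0(X,\mn)\to0,
\end{equation}
where $G_0(X,\mn)$ is the Grothendieck group of all sheaves.

For a graded hermitian sheaf write $\chi(\ol A)=\sum_p(-1)^p\ol A_p$.

\begin{lem}\label{euler}
Suppose that the action on $X$ is trivial. Let $\ol A$ be a bounded complex
of hermitian sheaves such that $\ol A_\C$ is standard, and let $\ol H$ be
its homology. Then $\chi(\ol H)=\chi(\ol A)+\bc(\ol A_\C)$ in $\hG(X,\mn)$.
\end{lem}

\begin{proof}
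The boundaries, cycles and homology of $A$ are hermitian sheaves. So the
short exact sequences which define $\bc$ give relations in $\hG(X,\mn)$.
Take their alternating sum.
\end{proof}

Let $f:X\to Y$ be an equivariant morphism of arithmetic schemes which is
smooth over $\C$, with trivial action on $Y$. Forms and acyclic hermitian
sheaves generate $\hG(X,\mn)$. The push-forward attached to a K\"ahler form
$\omega$ on $X(\C)$ is the $R(\mn)$-linear map
$f_*:\hG(X,\mn)\to\hG(Y,\mn)$ given on these generators by
\[
f_*(\alpha)=\int_{X_g/Y}\Td_g(\ol{Tf})\,\alpha,\qquad
f_*(\ol\eta)=\ol{f_*\eta}-T_g(\omega,\ol\eta).
\]

\begin{lem}\label{change}
If $f'_*$ is attached to a second K\"ahler form $\omega'$, then for all
$x\in\hG(X,\mn)_\rho$,
\[
f_*(x)-f'_*(x)=\int_{X_g/Y}\tTd_g(Tf,\omega,\omega')\,\ch_g(x).
\]
\end{lem}

\begin{proof}
For an acyclic sheaf this is Theorem~\ref{anomaly}. For a form $\alpha$ it
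is the identity $\alpha\,\ddc\tTd_g=\tTd_g\,\ddc\alpha$.
\end{proof}

\section{Arithmetic concentration on a singular scheme}

Keep $f:X\to Y$ as above and fix a K\"ahler form $\omega^X$ on $X(\C)$.
Let $j:X_\mn\to X$ be the inclusion, put $f_\mn=f\circ j$, and let
$\ol N_X$ be the normal bundle $N_{X/X_g}$ with the metric induced by
$\omega^X$.

\subsection{Generators}

\begin{defn}
Let $\ol E$ be a hermitian sheaf on $X_\mn$. A \emph{hermitian resolution}
of $\ol E$ is a finite resolution $\ol\xi$ of $j_*E$ by hermitian sheaves
on $X$ which satisfies (A) over $\C$. It is \emph{acyclic} if $E$ is
acyclic for $f_\mn$ and every $\xi_p$ is acyclic for $f$. We put
\[
[\ol\xi]=\chi(\ol\xi)+\bc(\ol\xi|_{X_g})\in\hG(X,\mn).
\]
\end{defn}

By \eqref{bc} and (A),
\begin{equation}\label{chxi}
\ch_g([\ol\xi])=\Td_g^{-1}(\ol N_X)\,\ch_g(\ol E).
\end{equation}
Any finite resolution of $j_*E$ whose terms are locally free on $X(\C)$
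carries metrics satisfying (A). To see this, start with arbitrary metrics.
Along $X_g$, replace the metric on the orthogonal complement of $B_p$ in
$K_p$ by the prescribed one. Then extend to $X(\C)$ and average over the
finite group generated by $g$ and $F_\infty$.

The next lemma is essentially the surjectivity in the algebraic
concentration theorem of \cite{Q,Th}. For projective schemes it is
elementary.

\begin{lem}\label{generators}
The $\Q(\zeta)$-vector space $\hG(X,\mn)_\rho$ is spanned by the forms and
the classes $[\ol\xi]$ of acyclic hermitian resolutions.
\end{lem}

\begin{proof}
By \eqref{forget} we may work in $G=G_0(X,\mn)_\rho$, where $[\ol\xi]$
becomes $[j_*E]$. Embed $X$ in $\mathrm{Proj}\,\mathrm{Sym}\,V$. Choose
homogeneous generators $s_a$ of $V$, finite in number, of degrees
$w_a\in\Z/n$. View them as maps $I^{\otimes w_a}(-1)\to\OO_X$. Let $t$ be
the automorphism of $G$ given by tensoring with $\OO(-1)$.

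Fix $k\in\Z/n$, and tensor a sheaf $\eta$ with the Koszul complex of those
$s_a$ for which $w_a\ne k$. The class of the resulting complex is
$P_k(t)[\eta]$, where
\[
P_k(t)=\prod_{w_a\ne k}(1-\zeta^{w_a}t).
\]
Its homology sheaves are modules over the zero scheme of these $s_a$. This
scheme is $X\cap\mathrm{Proj}\,\mathrm{Sym}\,V_k$, on which $\mn$ acts
trivially, so it is a subscheme of $X_\mn$. Hence $P_k(t)G$ lies in the
image of $j_*$. The roots of $P_k$ are among the $\zeta^{-l}$ with
$l\ne k$. So the $P_k$ have no common root, and $\sum_kP_kQ_k=1$ for some
$Q_k\in\Q(\zeta)[t]$. It follows that the classes $[j_*E]$ span $G$. By
resolving on $X_\mn$, we may restrict to sheaves $E$ which are locally free
on $X_g$.

Take such an $E$ and a finite resolution $\xi$ of $j_*E$ with terms locally
free on $X(\C)$. By Serre's vanishing theorem there is an $m$ such that
$E(l)$ and all $\xi_p(l)$ are acyclic for $l\ge m$. The Koszul complex of
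all the $s_a$ is exact, so $u=t^{-1}$ satisfies $\prod_a(u-\zeta^{w_a})=0$
on $G$. This polynomial is prime to $u^m$, so the identity of $G$ is a
linear combination of the $u^l$ with $l\ge m$. Thus $[j_*E]$ is a linear
combination of the $[j_*E(l)]$ with $l\ge m$. It remains to choose a metric
on each $E(l)$ and metrics satisfying (A) on $\xi(l)$.
\end{proof}

\subsection{The local term}

Let $i:X\to Z$ be an equivariant closed immersion into a regular arithmetic
scheme, and let $\omega^Z$ be a K\"ahler form on $Z(\C)$. The scheme
$Z_\mn$ is regular \cite[Proposition 3.1]{Th}, and
$X_\mn=X\times_ZZ_\mn$. Let $\ol N_Z$ be the pull-back of $N_{Z/Z_\mn}$
under $i_\mn:X_\mn\to Z_\mn$. Let $\ol F$ be the part of nonzero degree of
$N_{Z(\C)/X(\C)}|_{X_g}$. Both carry the metrics induced by $\omega^Z$. On
$X_g$ we have the exact sequence
\[
\FF:\quad0\to\ol N_X\to\ol N_Z\to\ol F\to0.
\]
The element $\lambda_{-1}(\ol N^\vee_{Z/Z_\mn})$ is invertible in
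$\hK(Z_\mn,\mn)_\rho$ \cite[Lemma 4.5]{KR}. Hence so is its pull-back
$\lambda=\lambda_{-1}(\ol N_Z^\vee)$, and
$\ch_g(\lambda^{-1})=\Td_g(\ol N_Z)$.

Choose a finite equivariant locally free resolution $P$ of $\OO_{Z_\mn}$ on
$Z$. For a sheaf $\eta$ on $X$ put
\[
\Tor_q(\eta)=\Tor_q^{\OO_Z}(i_*\eta,\OO_{Z_\mn})=H_q(\eta\otimes_{\OO_Z}P).
\]
This is a sheaf on $X_\mn$. The complex $P|_{Z_\mn}$ has the locally free
homology $\wedge N^\vee_{Z/Z_\mn}$ \cite[VII, 2.5]{SGA6}, so taking its
homology commutes with tensor products. Hence, for every sheaf $E$ on
$X_\mn$,
\begin{equation}\label{selfint}
\Tor_m(j_*E)=E\otimes\wedge^mN_Z^\vee.
\end{equation}

Over $\C$ we shall compute in coordinates. At a point of $X_g$, choose
equations for $X(\C)$ in $Z(\C)$ which are eigenfunctions of $g$ and have
independent differentials. Complete them by eigenfunctions to a coordinate
system. This gives four groups of coordinates $(a,b,x,y)$ with
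\[
X(\C)=\{b=y=0\},\qquad Z_g=\{x=y=0\}.
\]
The $dy$ form a frame of $F^\vee$, the $dx,dy$ one of $N_Z^\vee$, and the
$dx$ one of $N_X^\vee$. Near the point, $P$ is homotopy equivalent to
$\Kos(x)\otimes\Kos(y)$. Since $y$ vanishes on $X(\C)$, for any sheaf
$\eta$ on $X$ we have there
\begin{equation}\label{local}
\eta\otimes_{\OO_Z}\big(\Kos(x)\otimes\Kos(y)\big)
=\big(\eta\otimes_{\OO_X}\Kos(x|_X)\big)\otimes_\C\wedge\langle dy\rangle,
\end{equation}
with zero differential on the last factor. If $\eta$ is locally free on
$X(\C)$, the first factor on the right is a resolution of $\eta|_{X_g}$.
We get the canonical isomorphism
\begin{equation}\label{excess}
\Tor_q(\eta)_\C\cong\eta|_{X_g}\otimes\wedge^qF^\vee.
\end{equation}
It is natural in $\eta$. It is independent of the coordinates, because the
map $\Tor_q(\eta)\to\Tor_q(j_*j^*\eta)$ becomes the inclusion of
$\eta|_{X_g}\otimes\wedge^qF^\vee$ in $\eta|_{X_g}\otimes\wedge^qN_Z^\vee$.
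For a hermitian sheaf $\ol\eta$, we let $\Tor_q(\ol\eta)$ be $\Tor_q(\eta)$
with the metric given by \eqref{excess}.\footnote{Resolving $i_*\eta$
instead, as in \cite{T2}, gives the same isomorphism up to sign, hence the
same metric. It suffices to check this locally for $\eta=\OO_X$. Both
isomorphisms are then multiplicative. In degree one both match $dy_l$, up
to sign, with the class of $y_l$ in
$\Tor_1=(\mathcal I_X\cap\mathcal I_{Z_g})/\mathcal I_X\mathcal I_{Z_g}$.}

\begin{prop}\label{key}
The rules
\[
\tau(\ol\eta)=\sum_q(-1)^q\Tor_q(\ol\eta),\qquad
\tau(\alpha)=\Td_g^{-1}(\ol F)\,\alpha
\]
define an $R(\mn)$-linear map $\tau:\hG(X,\mn)\to\hG(X_\mn,\mn)$. For every
hermitian resolution $\ol\xi$ of a hermitian sheaf $\ol E$ on $X_\mn$,
\[
\tau([\ol\xi])=\lambda\cdot\ol E+\kappa(\FF)\,\ch_g(\ol E).
\]
\end{prop}

\begin{proof}
It is enough to prove the identity
\begin{equation}\label{goal}
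\sum_{p,q}(-1)^{p+q}\Tor_q(\ol\xi_p)+\Td_g^{-1}(\ol F)\,\bc(\ol\xi|_{X_g})
=\lambda\cdot\ol E+\kappa(\FF)\,\ch_g(\ol E).
\end{equation}
Indeed, a short exact sequence of hermitian sheaves on $X$ is a hermitian
resolution of $0$. In that case \eqref{goal} and \eqref{short} say that
$\tau$ respects the defining relations. Linearity is clear, and
\eqref{goal} in general is the second assertion.

Filter the double complex $\xi_p\otimes_{\OO_Z}P_q$ by $p$. By
\eqref{selfint} we get a spectral sequence of sheaves on $X_\mn$,
\[
S^1_{p,q}=\Tor_q(\xi_p)\ \Longrightarrow\ E\otimes\wedge^{p+q}N_Z^\vee,
\]
with finitely many nonzero terms. Its formation commutes with passage to
the complex points. By \eqref{excess} the $q$-th row of $S^1_\C$ is the
complex $\xi|_{X_g}\otimes\wedge^qF^\vee$, so \eqref{zigzag} gives
\begin{equation}\label{page2}
(S^2_{p,q})_\C=E\otimes\wedge^pN_X^\vee\otimes\wedge^qF^\vee.
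\end{equation}

\emph{Claim. Over $\C$ the differentials $d^r$ vanish for $r\ge2$, the
filtration of the abutment is $E$ tensored with the Koszul filtration, and
the maps from its steps onto \eqref{page2} are those of the sequences
$E\otimes\varepsilon_{p+q,p}$.}

These assertions are local on $X_g$. Replacing $P$ by a homotopy equivalent
complex does not change the spectral sequence from $S^1$ on, nor the
filtered abutment. So by \eqref{local} we may use the double complex
$C\otimes_\C\wedge\langle dy\rangle$, where $C=\xi\otimes\Kos(x|_X)$. The
first page for $C$ is the single row $\xi|_{X_g}$. Hence the spectral
sequence of $C$ degenerates at the second page. Moreover the $p$-th total
homology $E\otimes\wedge^p\langle dx\rangle$ of $C$ has a single graded
piece, in filtration degree $p$, and this piece is identified with
$H_p(\xi|_{X_g})$ by \eqref{zigzag}. Tensoring with
$\wedge^q\langle dy\rangle$ takes a direct sum of copies of $C$ and shifts
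the second index by $q$. So degeneration persists, and step $p$ of the
abutment in degree $m$ is
\[
\bigoplus_{p'\le p}E\otimes\wedge^{p'}\langle dx\rangle\otimes
\wedge^{m-p'}\langle dy\rangle=E\otimes W_{m,p}.
\]
It maps to \eqref{page2} by projection onto the summand $p'=p$. This proves
the claim.

We now take Euler characteristics in $\hG(X_\mn,\mn)$, using the total
degree. Give $S^1_{p,q}$ the metric of $\Tor_q(\ol\xi_p)$, and give each
later page its metric as the homology of the preceding one. By (A),
\eqref{page2} is an isometry. Lemma~\ref{euler}, applied to the rows of
$S^1$, and \eqref{bc} give
\[
\chi(\ol S^2)=\chi(\ol S^1)
+\sum_q(-1)^q\ch_g(\wedge^q\ol F^\vee)\,\bc(\ol\xi|_{X_g}),
\]
which is the left side of \eqref{goal}. For $r\ge2$ the differential $d^r$
need not vanish on $X_\mn$. But it vanishes over $\C$, so
$\bc(\ol S^r_\C)=0$, and Lemma~\ref{euler} gives
$\chi(\ol S^{r+1})=\chi(\ol S^r)$.

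Finally, let $\mathcal W_{m,p}$ be step $p$ of the abutment in degree $m$,
with the metric induced from $\ol E\otimes\wedge^m\ol N_Z^\vee$. By the
claim,
\[
\ol{\mathcal W}_{m,p-1}-\ol{\mathcal W}_{m,p}+\ol S^\infty_{p,m-p}
=\ch_g(\ol E)\,\tch_g(\ol\varepsilon_{m,p}).
\]
Multiplying by $(-1)^m$ and summing over $m$ and $p$, we find that
$\chi(\ol S^\infty)$ is the right side of \eqref{goal}.
\end{proof}

\begin{thm}\label{conc}
Put $\theta=\tTd_g(\FF)\,\Td_g^{-1}(\ol F)$, and define a
$\Q(\zeta)$-linear map
\[
L:\hG(X,\mn)_\rho\to\hG(X_\mn,\mn)_\rho,\qquad
L(x)=\lambda^{-1}\cdot\tau(x)+\theta\,\ch_g(x).
\]
Then $L(\alpha)=\Td_g(\ol N_X)\,\alpha$ for every form $\alpha$, and
$L([\ol\xi])=\ol E$ for every hermitian resolution $\ol\xi$ of $\ol E$.
\end{thm}

\begin{proof}
We have $\ddc\theta=\Td_g(\ol N_X)-\Td_g(\ol N_Z)\Td_g^{-1}(\ol F)$, so
\[
L(\alpha)=\Td_g(\ol N_Z)\Td_g^{-1}(\ol F)\,\alpha+\alpha\,\ddc\theta
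=\Td_g(\ol N_X)\,\alpha.
\]
Proposition~\ref{key} and \eqref{chxi} give
\[
L([\ol\xi])=\ol E+\big(\kappa(\FF)\,\Td_g(\ol N_Z)
+\theta\,\Td_g^{-1}(\ol N_X)\big)\ch_g(\ol E),
\]
and the expression in parentheses is zero by Lemma~\ref{koszul}.
\end{proof}

\begin{rem}
By Lemma~\ref{current}, $[\ol\xi]$ is the image of $\ol E$ under the
embedding morphism of \cite[Definition 5.1]{T2}. So Lemma~\ref{generators}
and Theorem~\ref{conc} show that this morphism becomes an isomorphism after
localization, with inverse $L$. This extends the arithmetic concentration
theorem of \cite{T1} to singular $X$. We shall not need this formulation.
\end{rem}

\section{The Lefschetz fixed point formula for singular arithmetic schemes}

\subsection{The statement}

Let $f:X\to Y$ be an equivariant morphism of arithmetic schemes which is
smooth over $\C$, and suppose that $\mn$ acts trivially on $Y$. Both $X$
and $Y$ may be singular. Let $i:X\to Z$ be an equivariant closed immersion
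into a regular arithmetic scheme. Choose K\"ahler forms $\omega^X$ on
$X(\C)$ and $\omega^Z$ on $Z(\C)$, independently of each other, and let
$\omega^Z_X$ be the restriction of $\omega^Z$ to $X(\C)$.

The push-forwards $f_*$ and ${f_\mn}_*$ are those attached to $\omega^X$,
while ${f^Z_\mn}_*$ is the push-forward along $f_\mn$ attached to
$\omega^Z_X$. The remaining symbols in $(*)$ are those of \cite{T2}, and
were abbreviated in Section 4 as follows:
\begin{gather*}
N_{X/X_g}=N_X,\qquad\ol N_{Z/Z_g}|_{X_g}=\ol N_Z,\qquad
\tTd_g(\FF,\omega^X)=\tTd_g(\FF),\\
i_\mn^*\lambda_{-1}^{-1}(\ol N^\vee_{Z/Z_\mn})=\lambda^{-1},\qquad
\Tor_q^{\OO_Z}(i_*\ol\eta,\ol\OO_{Z_\mn})=\Tor_q(\ol\eta).
\end{gather*}

\begin{thm}\label{main}
For every hermitian sheaf $\ol\eta$ on $X$, the equality $(*)$ holds in
$\hG(Y,\mn)_\rho$.
\end{thm}

\subsection{Proof of the fixed point formula}

\begin{proof}[Proof of Theorem~\ref{main}]
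We first show that, for all $x\in\hG(X,\mn)_\rho$,
\begin{equation}\label{lef}
{f_\mn}_*(L(x))-f_*(x)=\int_{X_g/Y}\Td_g(Tf)\,\ch_g(x)\,R_g(N_X).
\end{equation}
Both sides are $\Q(\zeta)$-linear, so it suffices to treat the generators
of Lemma~\ref{generators}.

Suppose that $x=\alpha$ is a form. The left side is zero by
Theorem~\ref{conc} and \eqref{todd}. The right side is zero because
$\ch_g(\alpha)=\ddc\alpha$ and the other factors are closed.

Suppose that $x=[\ol\xi]$, where $\ol\xi$ is an acyclic hermitian
resolution of $\ol E$. Then $L(x)=\ol E$ by Theorem~\ref{conc}. The complex
$\Xi$ of direct images is exact on $Y$, so Lemma~\ref{euler} gives
$\ol{{f_\mn}_*E}-\sum_p(-1)^p\ol{f_*\xi_p}=\bc(\ol\Xi)$. By
Lemma~\ref{current}, the left side of \eqref{lef} is therefore
\[
\bc(\ol\Xi)-T_g(\omega^X|_{X_g},\ol E)+\sum_p(-1)^pT_g(\omega^X,\ol\xi_p)
-\int_{X_g/Y}\Td_g(\ol{Tf})\,T_g(\ol\xi).
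\]
By Theorem~\ref{BM} this equals
\[
\int_{X_g/Y}\big[\Td_g(Tf)R_g(Tf)\ch_g(\xi)-\Td(Tf_g)R_g(Tf_g)\ch_g(E)\big].
\]
The forms $\ch_g(\ol\xi)$ and $\ch_g(x)$ differ by a $\ddc$-exact form. By
\eqref{todd} and \eqref{chxi}, $\Td(Tf_g)\ch_g(E)=\Td_g(Tf)\ch_g(x)$. Since
$R_g(Tf)-R_g(Tf_g)=R_g(N_X)$, we obtain \eqref{lef}.

Now take $x=\ol\eta$ and put $y=\lambda^{-1}\cdot\tau(\ol\eta)$. By the
definition of $L$, \eqref{lef} reads
\begin{align*}
f_*(\ol\eta)={f_\mn}_*(y)&+\int_{X_g/Y}\Td(Tf_g,\omega^X)\,\ch_g(\ol\eta)\,\theta\\
&-\int_{X_g/Y}\Td_g(Tf)\,\ch_g(\eta)\,R_g(N_X).
\end{align*}
The two integrals are the second and third lines of $(*)$. By
\eqref{excess} we have
$\ch_g(y)=\ch_g(\ol\eta)\Td_g(\ol N_Z)\Td_g^{-1}(\ol F)$. So
Lemma~\ref{change}, applied to $f_\mn$, gives
\[
{f_\mn}_*(y)={f^Z_\mn}_*(y)+\int_{X_g/Y}\tTd(Tf_g,\omega^X,\omega^Z_X)\,
\ch_g(\ol\eta)\,\Td_g(\ol N_Z)\,\Td_g^{-1}(\ol F).
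\]
These are the first and fourth lines of $(*)$.
\end{proof}

\begin{rem}
Theorem 6.1 of \cite{T2} is the case of Theorem~\ref{main} in which
$f=h\circ i$ for an equivariant morphism $h:Z\to Y$ that is smooth over
$\C$. Without this condition a suitable $Z$ always exists, since one may
take a projective space over $D$.
\end{rem}

\end{document}
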